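\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{rem}[Theorem]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cN{{\mathcal N}}
\def\cM{{\mathcal M}}
\def\cE{{\mathcal E}}
\def\cR{{\mathcal R}}
\def\cO{{\mathcal O}}
\def\n{{\mathfrak n}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Interior transmission eigenvalues]{The sharp remainder in the Weyl law for the interior transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of the interior transmission eigenvalues (ITE) with $|\lambda|\le r^2$ in a smooth bounded domain of $\R^d$ satisfies $N(r)=cr^d+\cO(r^{d-1})$, as conjectured by Vodev. The result covers all the isotropic and anisotropic cases treated by Petkov and Vodev. In the anisotropic case the boundary contrast $c_1n_1-c_2n_2$ may moreover have simple zeros, and for $d\ge4$ it may be arbitrary as long as the spectrum is discrete. We also find the second term of $N(r)$ in the mean. It shows that in the isotropic case the remainder is never $o(r^{d-1})$.
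\end{abstract}

\maketitle

\noindent{\bf Key words:} Interior transmission eigenvalues, sharp Weyl law, Dirichlet-to-Neumann map

\noindent{\bf MSC:} Primary 35P20, Secondary 35P25, 47A75

\section{Introduction and statement of results}

Consider two media filling the same bounded connected domain $\Omega\subset\R^d$, $d\ge2$, with $C^\infty$ boundary $\Gamma$ and outer unit normal $\nu$. They are described by positive functions $c_j,n_j\in C^\infty(\overline\Omega)$, $j=1,2$. The interior transmission eigenvalues (ITE) are the numbers $\lambda\in\C\setminus\{0\}$ for which there is a pair $(u_1,u_2)\ne0$ with
\[
\left\{\begin{array}{ll}
(\nabla c_j\nabla+\lambda n_j)u_j=0&\mbox{in }\Omega,\quad j=1,2,\\
u_1=u_2,\quad c_1\partial_\nu u_1=c_2\partial_\nu u_2&\mbox{on }\Gamma.
\end{array}\right.\tag{1.1}
\]
We refer to \cite{CV} for their role in inverse scattering. They are the eigenvalues of a non-self-adjoint operator, and we count them with algebraic multiplicity, as in Section 3 of \cite{PV}. Fix a large constant $\lambda_0$ and put
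\[
N(r)=\sharp\{\lambda\ \mbox{(ITE)}:\ \lambda_0<|\lambda|\le r^2\},\qquad
\tau_j=\frac{\omega_d}{(2\pi)^d}\int_\Omega\Big(\frac{n_j}{c_j}\Big)^{d/2}dx,
\]
where $\omega_d={\rm vol}\{x\in\R^d:|x|\le1\}$. A bounded set is left out because, under condition (1.3) below, the boundary operator associated with (1.1) need not be elliptic for small $|\lambda|$. Let $w$ be the restriction of $c_1n_1-c_2n_2$ to $\Gamma$. The usual assumption is
\[
w(x)\neq0,\quad\forall x\in\Gamma,\tag{1.2}
\]
combined with one of the conditions
\[
c_1=c_2,\quad\partial_\nu c_1=\partial_\nu c_2\quad\mbox{on }\Gamma\qquad\mbox{(isotropic case)},\tag{1.3}
\]
\[
c_1(x)\ne c_2(x),\quad\forall x\in\Gamma\qquad\mbox{(anisotropic case)}.\tag{1.4}
\]

The leading term of $N(r)$ was found in \cite{F}, \cite{R} for isotropic media and in \cite{LV2}, \cite{NN} for anisotropic ones. Under (1.2) and either (1.3) or (1.4), Petkov and Vodev \cite{PV} proved
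\[
N(r)=(\tau_1+\tau_2)r^d+\cO_\varepsilon(r^{d-\kappa+\varepsilon}),\quad\forall\varepsilon>0,\tag{1.5}
\]
with $\kappa=\frac12$ or $\kappa=\frac25$. The exponent is dictated by the eigenvalue-free regions of \cite{V1}. Vodev then enlarged these regions, first for strictly concave boundaries \cite{V2} and later for all domains \cite{V3}. He obtained (1.5) with $\kappa=1$ in three situations: when $c_1\equiv c_2\equiv1$ and (1.2) holds; when $(c_1-c_2)w<0$ on $\Gamma$; and when $(c_1-c_2)w>0$ and $n_1/c_1\ne n_2/c_2$ on $\Gamma$. After Corollary 2.3 of \cite{V3} he conjectured that one can also take $\varepsilon=0$. For general domains we know of no improvement on \cite{PV} in the remaining cases, and of no Weyl law under (1.4) when $w$ changes sign on a component of $\Gamma$.

We prove the conjecture in all the cases of \cite{PV}. For anisotropic media we also replace (1.2) by the weaker, generic condition
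\[
|w(x)|+|\nabla_\Gamma w(x)|\ne0,\quad\forall x\in\Gamma.\tag{1.6}
\]

\begin{Theorem}
Assume either $(1.2)$ and $(1.3)$, or $(1.4)$ and $(1.6)$. Then the (ITE) are discrete in $\{|\lambda|\ge\lambda_0\}$ (in $\C$, if $(1.4)$ holds), and
\[
N(r)=(\tau_1+\tau_2)r^d+\cO(r^{d-1}),\quad r\to+\infty.\tag{1.7}
\]
\end{Theorem}

The next theorem makes no assumption on $w$.

\begin{Theorem}
Assume $(1.4)$, and suppose that at least one non-real number is not an (ITE). Then the (ITE) are discrete in $\C$. If $d\ge4$, then $(1.7)$ holds. If $d=2,3$, then $(1.5)$ holds with $\kappa=\frac12$.
\end{Theorem}

The second hypothesis cannot be dropped (see \cite{LV1} for earlier examples of non-discrete spectrum). Indeed, let $\Omega$ be the unit ball, $s=|x|$ and $c_1=n_1=1$. Let $\phi$ be a diffeomorphism of $[0,1]$ with $\phi(s)=s$ near $0$ and $\phi'(1)\neq1$, and put $c_2=(\phi/s)^{d-1}/\phi'$, $n_2=(\phi/s)^{d-1}\phi'$. Then (1.4) holds. For every $\lambda$, the regular radial solution $u_1$ and $u_2(s)=u_1(\phi(s))$ solve (1.1). We do not know whether (1.7) is true in Theorem 1.2 for $d=2,3$.

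We now turn to the optimality of (1.7). Let $r_0(x',\xi')$ be the principal symbol of $-\Delta_\Gamma$. On $T^*\Gamma$ put $p_j=c_j^2r_0$ and $\gamma_j=\sqrt{c_jn_j}$, so that $w=\gamma_1^2-\gamma_2^2$, and let $d{\rm v}=(2\pi)^{1-d}dx'd\xi'$. With the convention $\sqrt{-1}=i$, set
\[
V_j={\rm v}\{p_j<\gamma_j^2\},\qquad
\Theta=\frac1\pi\int_{T^*\Gamma}\arg\Big(\sqrt{p_1-\gamma_1^2}+\sqrt{p_2-\gamma_2^2}\Big)\,d{\rm v}>0.
\]
Finally, let $V_0=0$ under (1.3) and $V_0={\rm v}\{|p_1-p_2|<|w|\}$ under (1.4).

\begin{Theorem}
Under the assumptions of Theorem $1.1$, or those of Theorem $1.2$ with $d\ge4$, we have
\[
\int_1^r\big(N(t)-(\tau_1+\tau_2)t^d\big)\,dt=\Big(V_0-\frac{V_1+V_2}4-\Theta\Big)\frac{r^d}d+o(r^d).\tag{1.8}
\]
In particular, under $(1.2)$ and $(1.3)$ the remainder in $(1.7)$ is never $o(r^{d-1})$.
\end{Theorem}

In general the averaging is necessary. If $c_2=2c_1$ and $n_2=2n_1$, the (ITE) are the Dirichlet and the Neumann eigenvalues of the first medium (cf. \cite{LV2}). On the unit ball, take $c_1=\varpi^{d-2}$ and $n_1=\varpi^d$ with $\varpi=2/(1+|x|^2)$. The (ITE) are then the eigenvalues of the round sphere, and $N(r)$ has jumps of order $r^{d-1}$.

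\begin{rem}
{\rm In the anisotropic case the proofs apply without change to smooth, real, positive definite matrices $c_j$, with $c_j\partial_\nu$ replaced by the conormal derivative. One puts
\[
\gamma_j^2=n_j\langle c_j\nu,\nu\rangle,\qquad p_j=\langle c_j\nu,\nu\rangle\langle c_j\xi',\xi'\rangle-\langle c_j\nu,\xi'\rangle^2,\qquad w=\gamma_1^2-\gamma_2^2,
\]
and replaces $c_j^{d/2}$ by $(\det c_j)^{1/2}$ in $\tau_j$. Condition (1.4) becomes the complementing condition of \cite{LV1}, \cite{NN}: $p_1\ne p_2$ for $\xi'\ne0$.}
\end{rem}

Let us describe the proof. From \cite{PV} we take the reduction to the zeros of a determinant built from the Dirichlet-to-Neumann maps $\cN_1,\cN_2$. Counting through determinants is classical for non-self-adjoint problems (see \cite{MM}, \cite{Sj}). However, a bound $\cO(r^{d-1})$ for the logarithm of the modulus of the determinant leads only to the remainder $r^{d-1}\log r$, even when the eigenvalues lie in a strip. The reason is that all the dyadic distances to the real axis contribute equally. We therefore construct a determinant $g$ for which $\log|g|$ is on average $\cO(r^{d-1}/y)$ when $|\lambda|\sim r^2$ and $\Im\lambda=ry$. This bound is summable over dyadic $y\ge1$.

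The determinant compares $(\cN_1-\cN_2)(\cN_1+\cN_2)$ with a differential operator on $\Gamma$ which is linear in $\lambda$. For symbols this factorization is already used in \cite{V1}, \cite{PV}. The two auxiliary operators correspond to self-adjoint problems, so their zeros are easy to count. The upper bounds for $g$, proved in Section 3, rest on an approximation of $\cN_j$ which is uniform through the glancing region (Proposition 2.2). This is a quantitative counterpart of the main estimate of \cite{V3}. Its proof starts from a Rellich identity, a tool used for related purposes in \cite{V3} and going back to H\"ormander (see \cite{GKLP}).

Lower bounds for $g$ near the real axis would normally require an eigenvalue-free region. In Section 4 we deduce them instead from the upper bounds, by a variant of Carleman's formula (Lemma 4.1). This is why the sign of $(c_1-c_2)w$ plays no role, and why $w$ may vanish.

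\section{Approximation of the Dirichlet-to-Neumann map}

Let $0<h\ll1$ and $z=h^2\lambda\in Z=\{\frac18<|z|<8\}$; any other fixed annulus would do as well. We use throughout the notation
\[
\theta=\Im z,\qquad y=\theta/h,\qquad\n=h^{1-d},\qquad\beta=y^{-2}+h\theta^{-1/2}.
\]
Estimates are stated for $\theta>0$ and are uniform in $z$ and $h$. Unless otherwise indicated, norms refer to $L^2(\Gamma)$. We write $\Psi^k$ for the $h$-pseudodifferential operators of order $k$ on $\Gamma$, and $H_h^1$ for the semiclassical Sobolev space.

For functions, $\phi\prec\phi'$ means that $\phi'=1$ near ${\rm supp}\,\phi$. A {\it cutoff} is an operator $\chi=\phi(-h^2\Delta_\Gamma)$ with $\phi\in C_0^\infty(\R;[0,1])$ equal to $1$ near $0$. Its rank is $\cO(\n)$. It is {\it large} if $\phi=1$ on a sufficiently long interval $[0,C]$, and {\it small} if $\phi$ is supported sufficiently near $0$. An operator is {\it negligible} if, for some $m\ge1$ and all $s$, its norm from $H^{-s}$ to $H^s$ is $\cO(h^\infty\theta^{-m})$.

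Let $s_k(X)$ be the distance from $X$ to the operators of rank less than $k$, and let $\|X\|_p^p=\sum s_k(X)^p$. We use freely the inequalities $s_{2k-1}(X+Y)\le s_k(X)+s_k(Y)$ and $s_{2k-1}(XY)\le s_k(X)s_k(Y)$, and Weyl's inequalities (see \cite{GK}).

In this section we consider one medium and drop the index $j$. Let $P=-h^2n^{-1}\nabla c\nabla$ and define $\cN(z)f=hc\,\partial_\nu u|_\Gamma$, where $(P-z)u=0$ and $u|_\Gamma=f$. Let $(t,x')$ be the normal geodesic coordinates near $\Gamma$ for the metric $(n/c)dx^2$. Write $n\,dx=J\,dt\,d\Gamma$, so that $J|_{t=0}=\gamma$. Then
\[
J^{1/2}PJ^{-1/2}=-h^2\partial_t^2+Q(t),\qquad
\cN=\gamma^{1/2}\cM\gamma^{1/2}+\tfrac h2\,\partial_tJ|_{t=0}.\tag{2.1}
\]
Here $h^{-2}Q(t)$ is a real, self-adjoint, elliptic operator of second order on $\Gamma$, independent of $h$. The operator $\cM$ maps $u|_{t=0}$ to $-h\partial_tu|_{t=0}$ for the conjugated equation. The principal symbol of $Q:=Q(0)$ is $p/\gamma^2$. Set $\rho=(p-z\gamma^2)^{1/2}$, $\Re\rho>0$.

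The next lemma collects the standard results of the parametrix construction in the elliptic zone; see \cite{V1} and Section 2 of \cite{PV}.

\begin{lemma}
{\rm(a)} $\cN(z)$ is meromorphic, with real poles and residues of finite rank. Its norm from $H^{s+1}$ to $H^s$ is $\cO(h^{-C_s}\theta^{-1})$.

{\rm(b)} There is $\widetilde\cN(z)\in\Psi^1$, holomorphic in $Z$, with principal symbol $\rho$ for large $|\xi'|$, such that $\cN-\widetilde\cN$ is meromorphic with values in the smoothing operators. For every large cutoff $\chi$, the operators $(\cN-\widetilde\cN)(1-\chi)$ and $(1-\chi)(\cN-\widetilde\cN)$ are negligible.

{\rm(c)} If $z$ stays away from $[0,\infty)$, then $\cN\in\Psi^1$ has principal symbol $\rho$, and $\partial_z^k\cN\in\Psi^{1-2k}$.

{\rm(d)} For two media satisfying $(1.3)$, $\widetilde\cN_1-\widetilde\cN_2\in\Psi^{-1}$. Its symbol equals $\rho_1-\rho_2$ modulo $hS^{-1}$ for large $|\xi'|$.
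\end{lemma}

In (b), the statement with $1-\chi$ on the left follows from the other one by transposition. Part (d) is in the proof of Lemma 3.3 of \cite{PV}. It can also be seen by the substitution $u\mapsto c_j^{1/2}u$, after which the two equations differ only by a potential.

For bounded frequencies we shall use operator theory instead of a parametrix. Let $S$ be a bounded invertible normal operator with spectrum in $\{-\frac\pi2\le\arg\le0\}$, and let $\omega=e^{i\pi/4}$. Then $\Re(\omega S)\ge|S|/\sqrt2$, and hence $\int_0^\infty\|e^{-s\omega S}|S|^{1/2}f\|^2ds\le\|f\|^2$. Therefore $SX+XS=Y$ implies
\[
X=\omega\int_0^\infty e^{-s\omega S}Ye^{-s\omega S}ds,\qquad\big\||S|^{1/2}X|S|^{1/2}\big\|\le\|Y\|.\tag{2.2}
\]

Let $A(t)$, $t\ge0$, be a $C^2$ family of real self-adjoint operators on $L^2(\Gamma)$ with $\|\partial_t^kA\|\le C_0$ for $k=0,1,2$. The Dirichlet realization of $-h^2\partial_t^2+A$ on a half-line is self-adjoint. So the problem
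\[
h^2u''=(A(t)-i\theta)u,\qquad u(t_0)=f,\qquad u\in H^2([t_0,\infty);L^2(\Gamma)),\tag{2.3}
\]
has a unique solution, and $M(t_0)f=-hu'(t_0)$ defines a bounded operator. By uniqueness, $hu'=-M(t)u$ for all $t\ge t_0$.

\begin{prop}
Let $h\le\theta\le8$, $M=M(0)$ and $S_0=(A(0)-i\theta)^{1/2}$. Let $\Pi$ be the spectral projection of $A(0)$ on $(-\infty,-\frac1{32}]$. Then $\|M\|\le C$ and
\[
\big\||S_0|^{1/2}(M-S_0)|S_0|^{1/2}\big\|\le C\beta,\qquad\|(M-S_0)\Pi\|\le C(h+y^{-2}),\tag{2.4}
\]
where $C$ depends only on $C_0$.
\end{prop}

{\it Proof.} Write $(f,g)=\langle f,\overline g\rangle$ for the bilinear pairing. Let $u,v$ solve (2.3) with $t_0=0$ and data $f,g$. The hypotheses are invariant under translation in $t$, so whatever we prove at $t=0$ holds at every $t$.

{\it Step 1: identities.} Integrating by parts, we get for $\widetilde u\in H^2$
\[
(h\widetilde u'(0),g)+(\widetilde u(0),Mg)=h^{-1}\int_0^\infty\big((-h^2\partial_t^2+A-i\theta)\widetilde u,v\big)\,dt.\tag{2.5}
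\]
In particular $(Mf,g)=(f,Mg)$. If $F(t)$ is self-adjoint and commutes with $A(t)$, differentiation of $\Im\langle Fhu',u\rangle$ gives
\[
y\int_0^\infty\langle Fu,u\rangle\,dt=-\Im\langle F(0)Mf,f\rangle-\int_0^\infty\Im\langle F'M(t)u,u\rangle\,dt.\tag{2.6}
\]
With $F=I$ this yields
\[
\Im M\le0,\qquad y\int_0^\infty\|u\|^2dt\le\|Mf\|\|f\|.\tag{2.7}
\]
Put $E(t)=M(t)^2-A(t)+i\theta$. The derivative of $(hu',hv')-((A-i\theta)u,v)$ is $-(A'u,v)$. This gives the Rellich identity
\[
(E(0)f,g)=\int_0^\infty(A'u,v)\,dt,\tag{2.8}
\]
and so $\|E(0)\|\le C_0\|M\|/y$. For $\ell>0$ we have $\|(M-i\ell)^{-1}\|\le\ell^{-1}$. Factoring $M^2+\ell^2$, we obtain
\[
\|Mg\|\le\ell^{-1}\|M^2g\|+2\ell\|g\|.\tag{2.9}
\]
Thus $\|M\|^2\le8\|M^2\|\lesssim1+\|M\|$, and $M(t)$, $E(t)$ are uniformly bounded.

Let $K\ge1$ be a constant to be chosen. For $y^2\le K$ the estimates (2.4) are now trivial, so suppose $y^2\ge K$. Put
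\[
\delta=\sup_t\|E(t)\|+h\theta^{-1/2}+Ky^{-2},\qquad\ell_0=(\theta+\delta)^{1/2},
\]
\[
S=(A-i\ell_0^2)^{1/2},\qquad\Lambda=|S|\ge\ell_0,\qquad R=M-S.
\]
Then $\delta\le\ell_0^2\lesssim1$ and $y\ell_0\ge\sqrt K$. Until $K$ is fixed, the constants do not depend on it.

{\it Step 2: we show that}
\[
\|\Lambda^{1/2}R\Lambda^{1/2}\|\lesssim\delta.\tag{2.10}
\]
For $\ell=2^k\ell_0$, $k\ge0$, let $\Pi_\ell$ be the spectral projection on $\{\ell\le\Lambda<2\ell\}$. Split it as $\Pi_\ell^-+\Pi_\ell^+$ according to whether $A\le\ell_0^2$ or $A>\ell_0^2$. On the range of $\Pi_\ell^-$ we have $-\Im S\ge\ell/3$. Since $MR+RS=E+i\delta$ and $\|e^{-isM}\|\le1$ for $s\ge0$,
\[
R\Pi_\ell^-=i\int_0^\infty e^{-isM}(E+i\delta)\Pi_\ell^-e^{-isS}ds=\cO(\delta/\ell).\tag{2.11}
\]
Now take unit vectors $f=\Pi_\ell^+f$ and $g=\Pi_{\ell'}g$ with $\ell'\le\ell$. We have $\|M^2g\|\le6\ell^2$, so $\|Mg\|\le8\ell$ by (2.9), and $\int\|v\|^2dt\le8\ell/y$ by (2.7). On the range of $\Pi_\ell^+$ we have $\Re S_0\ge\ell/2$. We apply (2.5) to $\widetilde u=e^{-tS_0/h}f$ and use $\|A(t)-A(0)\|\le C_0t$:
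\[
|((M-S_0)f,g)|\lesssim h^{-1}(h/\ell)^{3/2}(\ell/y)^{1/2}=h\theta^{-1/2}/\ell\le\delta/\ell.
\]
Moreover $\|\Lambda(S-S_0)\|\le\delta$ by the spectral theorem. Together with (2.11) and the symmetry of $R$, this gives $\|\Pi_{\ell'}R\Pi_\ell\|\lesssim\delta/\max(\ell,\ell')$ for all $\ell,\ell'$. Schur's test yields (2.10).

{\it Step 3: a weighted estimate.} The operator $G=S'$ satisfies $SG+GS=A'$ and $SG'+G'S=A''-2G^2$. By (2.2),
\[
\|\Lambda^{1/2}G\Lambda^{1/2}\|\lesssim1,\qquad\|\Lambda^{1/2}G'\Lambda^{1/2}\|\lesssim\ell_0^{-2},\qquad\|G(0)\Pi\|\lesssim1.\tag{2.12}
\]
Take $F=\Re\big((\omega S)^{-1}\big)\ge\Lambda^{-1}/\sqrt2$ in (2.6). As $(S^{-1})'=-S^{-1}GS^{-1}$, the operator $\Lambda^{3/2}F'\Lambda^{3/2}$ is $\cO(1)$. By (2.10), so are $\Lambda^{-1}M$ and $\Lambda^{-3/2}M\Lambda^{1/2}$. Hence $\|FM\|\lesssim1$ and $\|\Lambda^{1/2}F'M\Lambda^{1/2}\|\lesssim\ell_0^{-1}\le y/\sqrt K$. For large $K$ the last term of (2.6) can be absorbed, and we find
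\[
\int_0^\infty\|\Lambda^{-1/2}u\|^2dt\lesssim y^{-1}\|f\|^2.\tag{2.13}
\]

{\it Step 4: conclusion.} We have $h\frac d{dt}(Gu,v)=((hG'-A'-GR-RG)u,v)$. So (2.8) becomes
\[
\big((E(0)-hG(0))f,g\big)=\int_0^\infty\big((hG'-GR-RG)u,v\big)\,dt.
\]
By (2.10), (2.12) and (2.13),
\[
\|E-hG\|\lesssim\frac h{y\ell_0^2}+\frac\delta{y\ell_0}\le y^{-2}+\frac\delta{y\ell_0}.\tag{2.14}
\]
Since $\|hG\|\lesssim h\theta^{-1/2}$, we get $\sup\|E\|\lesssim\beta+K^{-1/2}\delta$. Fixing $K$ large, we conclude that $\delta\lesssim\beta$. The first estimate in (2.4) now follows from (2.10), because $|S_0|\le\Lambda$ and $\|\Lambda(S-S_0)\|\le\delta$.

Next, $\ell_0\ge\max(y^{-1},\theta^{1/2})$ gives $\delta/\ell_0\lesssim y^{-1}$. So (2.12) and (2.14) imply $\|E(0)\Pi\|\lesssim h+y^{-2}$. We have $M(M-S_0)+(M-S_0)S_0=E(0)$, and $-\Im S_0\ge1/6$ on the range of $\Pi$. The second estimate in (2.4) follows as in (2.11).
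\eproof

For $\theta\ge h$, denote by $\cR$ the class of the operators $X=X(z,h)$ such that
\[
s_k(X)\lesssim\beta\,(\theta+k/\n)^{-1/2},\qquad1\le k\le\n.\tag{2.15}
\]
This class contains the operators of norm $\cO(\beta)$. It is stable under addition and under multiplication by uniformly bounded operators.

\begin{lemma}
Let $\chi$ be a cutoff and let $\theta\ge h$. Then $\cN\chi=\cO(1)$, and there is a self-adjoint $A_0\in\Psi^0$ such that $S=(A_0-i\theta)^{1/2}$ satisfies
\[
S^2\chi=(Q-z)\chi+\cO(h^\infty),\qquad\cN\chi-\gamma S\chi\in\cR,\qquad|S|^{-1/2}\cO(\beta)|S|^{-1/2}\subset\cR.
\]
If $\chi=\phi(-h^2\Delta_\Gamma)$ is small, then $\cN\chi={\rm Op}_h(\rho\,\phi(r_0))+\cO(h+y^{-2})$.

For $0<\theta\le h$ we have $\cN\chi=\cO(y^{-1})$ modulo a negligible operator.
\end{lemma}

{\it Proof.} Choose $\psi_0\prec\psi_1\prec\psi_2\prec\psi$ in $C_0^\infty(\R;[0,1])$, with $\psi_0=1$ on a long interval containing $[-9,9]$. Then $(1-\psi_0(Q))\gamma^{1/2}\chi$ is negligible. By Lemma 2.1(b), so is $(1-\psi_2(Q))\cM\psi_0(Q)$. Let (2.1) be valid for $t\le2t_1$. Modify $Q(t)$ for $t\ge t_1$ so that it is constant for large $t$, and set
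\[
A(t)=\psi(Q)(Q(t)-\Re z)\psi(Q)+I-\psi(Q)^2,\qquad A_0=A(0).
\]
Proposition 2.2 applies to this family. We claim that
\[
(\cM-M)\psi_0(Q)=\cO(y^{-2}).\tag{2.16}
\]

Let $f$ be in the range of $\psi_0(Q)$. Let $u$ be the solution of $(P-z)u=0$ in $\Omega$ which, after the conjugation (2.1), has boundary value $f$. Put $f_1=\psi_2(Q)\cM f$. The real and imaginary parts of Green's formula give
\[
\|u\|^2_{H_h^1(\Omega)}\lesssim y^{-1}(\|f_1\|+\|f\|)\|f\|.\tag{2.17}
\]
Take $\phi_1\prec\phi_2$ in $C_0^\infty([0,t_1))$, equal to $1$ near $0$, and put $B_k=\phi_k(t)\psi_k(Q)$. As operators from $H_h^1(\Omega)$ to $L^2(\Omega)$, we have $[P,B_k]=\cO(h)$ and $[P,B_2]B_1=\cO(h^\infty)$. The function $(1-B_1)u$ vanishes on $\Gamma$, and $(P-z)(1-B_1)u=-[P,B_1]u$. The Dirichlet resolvent is $\cO(\theta^{-1})$ from $L^2$ to $H^1_h$, so $\|(1-B_1)u\|_{H_h^1}\lesssim y^{-1}\|u\|_{H_h^1}$. It follows that
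\[
\|(-h^2\partial_t^2+A-i\theta)B_2u\|_{L^2}\le\|[P,B_2]u\|_{L^2}+\cO(h^\infty)\|u\|_{L^2}\lesssim hy^{-1}\|u\|_{H_h^1}.
\]
Now (2.5) with $\widetilde u=B_2u$, together with (2.7) and (2.17), gives
\[
\|f_1-Mf\|\lesssim y^{-2}(\|f_1\|+\|f\|)^{1/2}\|f\|^{1/2}.
\]
This implies first $\|f_1\|\lesssim\|f\|$, and then (2.16). By (2.1),
\[
\cN\chi=\gamma^{1/2}M\gamma^{1/2}\chi+\cO(h+y^{-2})=\cO(1).\tag{2.18}
\]

On an eigenfunction of $Q$ with eigenvalue $\mu$ we have $|S|^2\ge\min(1,|\mu-z|)$. For small $s$, the number of $\mu$ with $|\mu-z|\le s$ is zero if $s<\theta$. If $s\ge\theta\ge h$, it is $\cO(\n s)$ by the sharp Weyl law on $\Gamma$ (see \cite{SV}). Hence $s_k(S^{-1})\lesssim(\theta+k/\n)^{-1/2}$ for $k\le\n$. This shows that $|S|^{-1/2}\cO(\beta)|S|^{-1/2}\subset\cR$, and so $M-S\in\cR$ by (2.4). Next, (2.2) applied to $X=[S,Y]$ gives
\[
\big\||S|^{1/2}[S,Y]|S|^{1/2}\big\|\le\|[A_0,Y]\|\tag{2.19}
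\]
for every bounded $Y$. In particular $[S,Y]=\cO(h\theta^{-1/2})=\cO(\beta)$ for $Y\in\Psi^0$. Thus (2.18) implies $\cN\chi-\gamma S\chi\in\cR$.

Let $\chi$ be small. If $\Re z\le\frac1{16}$, we use Lemma 2.1(c). Otherwise take $\psi_*\in C_0^\infty(-\frac1{32},\frac1{32})$ such that $(1-\psi_*(Q))\gamma^{1/2}\chi$ is negligible. By (2.4), $M\psi_*(Q)=(Q-z)^{1/2}\psi_*(Q)+\cO(h+y^{-2})$. The main term is a smooth function of $Q$, uniformly in $z$, and the assertion follows from (2.18).

Finally let $\theta\le h$, and let $\chi'\succ\chi$ be large. The function $F(z)=\langle\cN(z)\chi'f,\chi'f\rangle$ has $\Im F\le0$ in the upper half-plane, so $|F'|\le|F|/\Im z$. Hence $|F(z)|\le y^{-1}|F(\Re z+ih)|\lesssim y^{-1}\|f\|^2$. Thus $\chi'\cN\chi'=\cO(y^{-1})$, while $(1-\chi')\cN\chi$ is negligible.
\eproof

\section{Construction and estimates of the determinant}

From now on we assume either (1.2) and (1.3), or (1.4). We say that {\it condition (H)} holds if we are in the setting of Theorem 1.1, or if (1.4) holds and $d\ge4$.

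Under (1.3) put ${\bf A}=0$. Under (1.4) let ${\bf A}$ be a real self-adjoint differential operator on $\Gamma$, independent of $h$, with principal symbol $p_1-p_2$. We choose it so that on each component of $\Gamma$ either ${\bf A}\ge1$ or ${\bf A}\le-1$. Define
\[
T=\cN_1-\cN_2,\qquad\Sigma=\cN_1+\cN_2,\qquad L=h^2{\bf A}-zw,\qquad\cE=T\Sigma-L.
\]
The principal symbol of $L$ is $\rho_1^2-\rho_2^2$. We fix a small cutoff $\chi_0$.

\begin{lemma}
Let $\chi$ be a cutoff. For $\theta\ge h$ we have $\cE\chi\in\cR$ and $\cE\chi_0=\cO(h+y^{-2})$. For $\theta\le h$ we have $\cE\chi=\cO(y^{-2})$ modulo a negligible operator.
\end{lemma}

{\it Proof.} Let $\chi'\succ\chi$ be large. By Lemma 2.1, $T\Sigma\chi-T\chi'\Sigma\chi$ is negligible. With Lemma 2.3 this gives the last assertion.

For $\theta\ge h$, let $A_{0,j}$ and $S_j$ be given by Lemma 2.3 for the two media and the cutoff $\chi'$. By (2.19), $S_j$ commutes with $\Psi^0$ up to $\cO(\beta)$. In particular $[A_{0,1},S_2]=\cO(\beta)$, and a second use of (2.19) gives $[S_1,S_2]\in\cR$. Hence, modulo $\cR$,
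\[
T\Sigma\chi\equiv(\gamma_1S_1-\gamma_2S_2)\chi'(\gamma_1S_1+\gamma_2S_2)\chi\equiv(\gamma_1^2S_1^2-\gamma_2^2S_2^2)\chi\equiv L\chi.
\]
Now take a small cutoff $\chi_0'\succ\chi_0$. By Lemma 2.3, $T\Sigma\chi_0=T\chi_0'\Sigma\chi_0+\cO(h+y^{-2})$. Up to the same error, $T\chi_0'$ and $\Sigma\chi_0$ are pseudodifferential. Multiplying their principal symbols gives the estimate for $\cE\chi_0$.
\eproof

\begin{lemma}
{\rm(a)} We have $\|L^{-1}\|\lesssim h^{-2}\theta^{-1}$. Under the assumptions of Theorem $1.1$, $\|L^{-1}\|\lesssim h^{-2/3}\theta^{-1}$.

{\rm(b)} If $\theta\ge\sqrt h$, then $\|(1-\chi_0)L^{-1}\|\lesssim\theta^{-1}$.

{\rm(c)} Under (H) we have, for $k\le\n$,
\[
s_k(L^{-1})\lesssim\theta^{-1}(\n/k)^{2/3},\tag{3.1}
\]
\[
s_k(L^{-1})\lesssim\n/k\quad\mbox{if}\quad k\ge C\n(h+\sqrt{h\theta}).\tag{3.2}
\]
\end{lemma}

{\it Proof.} In the isotropic case $L^{-1}=\cO(1)$ and there is nothing to prove. So assume (1.4) and work on one component of $\Gamma$. The imaginary part of $\langle z^{-1}Lf,f\rangle$ gives
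\[
\theta h^2\|f\|_{H^1}^2\lesssim\|Lf\|\|f\|,\tag{3.3}
\]
with the ordinary $H^1$ norm. This proves the first bound in (a).

To prove (b), take cutoffs $\chi_0\succ\chi_1\succ\dots\succ\chi_4$ and put $f_k=(1-\chi_k)f$. We have $\|f_k\|\lesssim h\|f_k\|_{H^1}$ and $\|[L,\chi_k]f\|\lesssim h\|f_{k+1}\|+\cO(h^\infty)\|f\|$. So (3.3) gives
\[
\|f_k\|\lesssim\theta^{-1}\|Lf\|+y^{-1}\|f_{k+1}\|.
\]
We iterate this and use $y^{-4}\|f\|\le h^2\|f\|\lesssim\theta^{-1}\|Lf\|$.

Let $n(t)$ be the largest dimension of a space on which $\|Lf\|\le t\|f\|$. It equals the number of $k$ with $s_k(L^{-1})\ge1/t$. For (3.1) it suffices to show that $n(\theta s)\lesssim\n s^{3/2}$ for small $s$. Let $\|f\|=1$ and $\|Lf\|\le\theta s$. Then $\|f\|_{H^1}\lesssim\sqrt s/h$ by (3.3). Hence $n(\theta s)\lesssim\n s^{(d-1)/2}$, which settles the case $d\ge4$.

Assume now (1.6). Pair $Lf$ with $w(w^2+a^2)^{-1/2}f$, where $a=h^{1/2}s^{1/4}$. This gives
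\[
\int_\Gamma|w||f|^2\lesssim a+s+h\sqrt s/a\lesssim s+a.
\]
So at least half of the mass of $f$ lies in $W=\{|w|\le C(s+a)\}$. The level sets of $w$ in $W$ are regular, and the trace inequality on them gives
\[
\tfrac12\le\int_W|f|^2\lesssim(s+a)\|f\|\|f\|_{H^1}\lesssim s^{3/2}/h+(s^{3/2}/h)^{1/2}.
\]
Therefore $s\gtrsim h^{2/3}$, which is the second bound in (a). It also follows that $a\lesssim s$ and $h/\sqrt s\lesssim s$. Thus $W$ can be covered, with bounded overlap, by $\cO_\epsilon(\n s^{(d+1)/2})$ balls of radius $\epsilon h/\sqrt s$. If $f$ had mean zero on each ball, Poincar\'e's inequality would give $\int_W|f|^2\lesssim\epsilon^2$, which is false for small fixed $\epsilon$. Hence $n(\theta s)\lesssim\n s^{(d+1)/2}\le\n s^{3/2}$, and (3.1) is proved.

If $|\Re z|\le\frac1{16}$, then $\theta\ge\frac1{16}$ and (3.2) follows from (3.1). Otherwise consider the self-adjoint operator $L_0=h^2{\bf A}-(\Re z)w$. It has $\cO(\n h)$ eigenvalues in every interval of length $h$ near $0$. Under (1.6) this is the sharp semiclassical Weyl law at non-critical energies (see \cite{I}, or Chapter 10 of \cite{DS}). When $\dim\Gamma\ge3$, it holds for Schr\"odinger operators with arbitrary smooth potentials (see \cite{I}, or Corollary 1 and the proof of Corollary 2 in \cite{KTZ}). Now let $\|f\|=1$ and $\|Lf\|\le t\le1$. Then $\|f\|_{H_h^1}\lesssim1$ and
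\[
\|L_0f\|^2\le\|Lf\|^2+\theta|\langle[L_0,w]f,f\rangle|\le t^2+Ch\theta.
\]
Thus $n(t)\lesssim\n(t+h+\sqrt{h\theta})$ for small $t$, which gives (3.2).
\eproof

We now define the determinant. Put $X=\cE L^{-1}$, so that $I+X=T\Sigma L^{-1}$, and fix a large cutoff $\chi$. By Lemma 2.1, for large $|\xi'|$ the operator $\cE$ is microlocally in $h\Psi^1$ under (1.4), and in $h\Psi^0$ under (1.3). In that region $L$ is elliptic, of order $2$ and $0$ respectively, and has a parametrix which is holomorphic in $z$. Composing, we get $X_\infty\in h\Psi^0$, holomorphic in $Z$, such that
\[
X_0:=X-X_\infty=\cE\chi L^{-1}+\mbox{a negligible operator}.\tag{3.4}
\]
The family $X_0$ is meromorphic in $Z$ with values in the smoothing operators, and its poles are real. Averaging $X_\infty(z)$ with $\overline{X_\infty(\bar z)}$, we may suppose that these two coincide. Set
\[
g_h(z)=\det\big(T\Sigma L^{-1}(I+X_\infty)^{-1}\big)=\det\big(I+X_0(I+X_\infty)^{-1}\big),
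\]
\[
u_h=\log|g_h|,\qquad\widetilde u_h=u_h-\Re\tr X_0.
\]
Both $u_h$ and $\widetilde u_h$ are subharmonic off the real axis, and $u_h(\bar z)=u_h(z)$.

As a function of $\lambda$, the operator $X$ does not depend on $h$. Let $h\le h'\le2h$, and consider the operators $X_\infty$, $X_\infty'$ corresponding to $h$, $h'$ at the same $\lambda$. They have the same full symbol for large $|\xi'|$. So $D=X_\infty'-X_\infty$ satisfies $\|D\|\lesssim h$ and $\|D\|_1\lesssim\n h$. The ratio of the two determinants is $\det(I+D(I+X_\infty)^{-1})$. Consequently,
\[
u_h(h^2\lambda)-u_{h'}(h'^2\lambda)=\cO(\n h),\qquad\widetilde u_h(h^2\lambda)-\widetilde u_{h'}(h'^2\lambda)=\cO(\n h^2),\tag{3.5}
\]
and both differences are harmonic on the common annulus of definition.

\begin{prop}
We have
\[
u_h\lesssim\n(1+y^{-1/2})\log(1/h).\tag{3.6}
\]
Under (H) we have, for any fixed $C$,
\begin{align*}
&u_h\lesssim\n y^{-1/2},&&0<\theta\le h,\tag{3.7}\\
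&u_h\lesssim\frac{\n h}\theta\Big((h/\theta)^{1/3}+(\theta/\sqrt h)^{1/3}\Big),&&h\le\theta\le C\sqrt h,\tag{3.8}\\
&u_h\lesssim\|X_0\|_1\lesssim\frac{\n h}\theta,\qquad\widetilde u_h\lesssim\frac{\n h}\theta(\sqrt h/\theta)^{2/3},&&\theta\ge\sqrt h.\tag{3.9}
\end{align*}
\end{prop}

{\it Proof.} The negligible term in (3.4) has singular values $\cO(h^\infty y^{-m}k^{-2m})$, and $\chi$ has rank $\cO(\n)$. Weyl's inequality therefore gives
\[
u_h\lesssim\sum_{k\le\n}\log\big(1+Cs_k(\cE\chi)s_k(L^{-1})\big)+\cO(h^\infty)y^{-1/2}.
\]
When $y\le1$ we may replace $s_k(\cE\chi)$ by $y^{-2}$ here, by Lemma 3.1. So (3.6) follows from Lemmas 3.1 and 3.2(a).

Assume (H). We use (3.2) where it applies, and Lemma 3.2(a) for the remaining $k$. For $\theta\le h$ the sum is at most
\[
C\n h\log\frac1{hy}+\sum_{k\le\n}\log\Big(1+\frac{C\n}{y^2k}\Big)\lesssim\n\log\frac2y,
\]
which gives (3.7). For $h\le\theta\le C\sqrt h$, by (2.15) it is at most
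\[
C\n\sqrt{h\theta}\,\log\frac1h+\n\int_0^\infty\log(1+C\beta x^{-3/2})\,dx\lesssim\n(\sqrt h+\beta^{2/3}).
\]
This gives (3.8), since $\beta^{2/3}\le\frac h\theta\big((h/\theta)^{1/3}+(\theta/\sqrt h)^{2/3}\big)$ and $\sqrt h=\frac h\theta\cdot\frac\theta{\sqrt h}$.

Now let $\theta\ge\sqrt h$, so that $y^{-2}\le h$ and $\beta\lesssim h\theta^{-1/2}$. Write $\cE\chi L^{-1}=X'+X''$ with
\[
X'=\cE\chi_0L^{-1},\qquad X''=\cE\chi\,(1-\chi_0)L^{-1}.
\]
Both operators have rank $\cO(\n)$. By Lemma 3.2(b) and (3.2), $s_k((1-\chi_0)L^{-1})\lesssim(\theta+k/\n)^{-1}$ for $k\le\n$. Hence $s_k(X'')\lesssim h\theta^{-1/2}(\theta+k/\n)^{-3/2}$, and
\[
\|X''\|_1\lesssim\n h/\theta,\qquad\|X''\|_{4/3}^{4/3}\lesssim\n h^{4/3}\theta^{-5/3}.
\]
Next, $s_k(X')\lesssim hs_k(L^{-1})$. Since $x^{-2/3}$ and $x^{-8/9}$ are integrable on $(0,1)$, (3.1) gives
\[
\|X'\|_1\lesssim\n h/\theta,\qquad\|X'\|_{4/3}^{4/3}\lesssim\n(h/\theta)^{4/3}.
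\]
This proves the first part of (3.9). Finally, $\log|1+\zeta|-\Re\zeta\lesssim|\zeta|^{4/3}$ on $\C$, and $X_\infty=\cO(h)$. So Weyl's inequality gives $\widetilde u_h\lesssim\|X_0\|_{4/3}^{4/3}+h\|X_0\|_1\lesssim\n h^{4/3}\theta^{-5/3}$.
\eproof

It remains to identify the zeros and the poles of $g_h$. On $L^2(\Omega,n_1dx)\oplus L^2(\Omega,n_2dx)$ consider the form $\sum_j\int c_j|\nabla u_j|^2$ with the three domains
\[
H_0^1\oplus H_0^1\ \subset\ \{(u_1,u_2)\in H^1\oplus H^1:\ u_1=u_2\mbox{ on }\Gamma\}\ \subset\ H^1\oplus H^1.
\]
Let $G_D$ and $G_\Sigma$ be the self-adjoint operators given by the first two domains. Let $N_D(r)$ and $N_\Sigma(r)$ count their eigenvalues in $[0,r^2]$. The min-max principle and the sharp Weyl law for the Dirichlet and Neumann problems (see \cite{SV}) give $N_D\le N_\Sigma$ and
\[
N_D(r),\ N_\Sigma(r)=(\tau_1+\tau_2)r^d+\cO(r^{d-1}).\tag{3.10}
\]
Let $N_L(r)$ count the $\lambda$ with $0<|\lambda|\le r^2$ for which ${\bf A}-\lambda w$ has a kernel. In the isotropic case there are none. Under (1.4), on each component of $\Gamma$, the numbers $1/\lambda$ are the non-zero eigenvalues of the compact self-adjoint operator $\pm|{\bf A}|^{-1/2}w|{\bf A}|^{-1/2}$. The Birman--Schwinger principle and the leading-order Weyl law for $h^2|{\bf A}|\pm w$ give
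\[
N_L(r)=V_0r^{d-1}+o(r^{d-1}).\tag{3.11}
\]

\begin{lemma}
Suppose that $g_h\not\equiv0$ for all small $h$. Then the (ITE) are discrete for large $|\lambda|$, and in $\C$ under $(1.4)$. Put
\[
{\mathcal D}=N+N_\Sigma-2N_D-N_L,\qquad\mu_h=(2\pi)^{-1}\Delta u_h.
\]
Then, for $\frac18<a<b<8$,
\[
\mu_h\{a<|z|\le b\}={\mathcal D}(\sqrt b/h)-{\mathcal D}(\sqrt a/h).\tag{3.12}
\]
The negative part of $\mu_h$ is carried by $\R$. It has mass $\cO(h^{-d}t)$ on intervals of length $t\ge h$. On the negative half-axis it is bounded by the counting measure of the zeros of $L$.
\end{lemma}

{\it Proof.} The operator $T$ is elliptic, of order $1$ for all $\lambda$ under (1.4), and of order $-1$ for large $|\lambda|$ in the isotropic case. So $T$, like $\Sigma$ and $L$, is a finitely meromorphic Fredholm family of index zero between Sobolev spaces. As $g_h\not\equiv0$, it is invertible at some point. Hence $T^{-1}$ is finitely meromorphic, which gives the discreteness.

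For such a family $F$, let ${\rm ind}_\lambda F=\tr\frac1{2\pi i}\oint F^{-1}dF$, the integral being taken over a small circle about $\lambda$. By Proposition 3.1 and Corollary 3.2 of \cite{PV}, the multiplicity of $\lambda$ as an (ITE) is $\dim\ker(G_D-\lambda)+{\rm ind}_\lambda T$. The operator $G_\Sigma$ corresponds to (1.1) with $c_1\partial_\nu u_1=-c_2\partial_\nu u_2$, and the same computation gives $\dim\ker(G_\Sigma-\lambda)=\dim\ker(G_D-\lambda)+{\rm ind}_\lambda\Sigma$. Also ${\rm ind}_\lambda L=\dim\ker({\bf A}-\lambda w)$. By the Gohberg--Sigal theory \cite{GS}, the order of $g_h$ at $h^2\lambda$ is ${\rm ind}_\lambda T+{\rm ind}_\lambda\Sigma-{\rm ind}_\lambda L$. This proves (3.12). The assertions on the poles follow from the same formula, (3.10) and (3.11).
\eproof

\section{Counting the transmission eigenvalues}

We shall often use the following standard fact. Let $O\subset\C$ be open, bounded and connected, let $K\subset O$ be compact, and let $D\subset O$ be a disc. If $\Delta v$ is a real measure, then
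\[
\int_K|v|+|\Delta v|(K)\le C\Big(\int_Ov^++\int_D|v|+(\Delta v)^-(O)\Big).\tag{4.1}
\]
For subharmonic $v$ this follows from the compactness theorem (Theorem 4.1.9 of \cite{H}). In general one adds to $v$ the logarithmic potential of $(\Delta v)^-$.

Write $[v]_t$ for the mean of $|v|$ over the disc $\{|\zeta-it|<t/4\}$, and put $\sigma(\zeta)=\Im\zeta/|\zeta|$. The next lemma carries a lower bound through any number of scales with a uniform constant.

\begin{lemma}
For $0<\alpha\le\frac13$ there are constants $c_\alpha,C_\alpha>0$ with the following property. Let $0<a\le b$, $B>0$, and
\[
e(\zeta)=(a/|\zeta|)^\alpha+(|\zeta|/b)^\alpha,\qquad U=\{a/2<|\zeta|<4b,\ \sigma>c_\alpha e\}.
\]
Let $v$ be subharmonic in $U$, with $v\le B|\zeta|^{-1}\sigma^{-2}e^3$ in $U$ and $[v]_b\le B/b$. Then $[v]_t\le C_\alpha B/t$ for $a\le t\le b$.
\end{lemma}

{\it Proof.} The hypotheses persist when $a$ is replaced by $t$. By scaling we may thus assume $t=a=B=1$. Put $s=\sin(\pi\alpha/2)$, $c=s/7$ and $c_\alpha=c/6$. Since $e\le3$, the set $U$ contains
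\[
U_0=\{1/2<|\zeta|<4b,\ \sigma>c/2\},
\]
and $v\lesssim|\zeta|^{-1}$ in $U_0$. If $b$ is bounded, (4.1) gives the result. So let $b$ be large.

For $\Im\zeta\ge0$ write $\eta=-i\zeta=\varrho\exp(i\phi)$, so that $\cos\phi=\sigma$. Consider the harmonic function
\[
H=\Re\big(\eta-c^{-1}\eta^{1-\alpha}+b^{-\alpha}\eta^{1+\alpha}\big).
\]
We have $\cos((1-\alpha)\phi)\ge s$ and $\cos((1+\alpha)\phi)\le3\sigma-s$. Hence, for $0<\varrho<4b$,
\[
H/\varrho\le7\big(\sigma-\varrho^{-\alpha}-c(\varrho/b)^\alpha\big).
\]
So on $\{H\ge0\}$ we have $\varrho\ge1$ and $\sigma\ge ce$. Consequently $|\nabla H|\lesssim1$ and $v\lesssim e/\varrho$ there.

Let $G\in C^\infty(\R)$ vanish on $(-\infty,0]$, with $G''>0$ on $(0,1)$ and $G''=0$ on $[1,\infty)$. Extend $\Phi=G(H)$ by zero to the disc $\{\varrho<4b\}$. Then $\Phi$ is smooth and non-negative, $|\nabla\Phi|\lesssim1$, and $\Delta\Phi=G''(H)|\nabla H|^2\ge0$. The divergence theorem gives $\int_{\varrho\le R}\Delta\Phi\lesssim R$. Summing over dyadic annuli, we get
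\[
\int_{\varrho\le2b}v^+\Delta\Phi\lesssim\sum_{1\le2^k\le2b}\big(2^{-k\alpha}+(2^k/b)^\alpha\big)\lesssim1.\tag{4.2}
\]
Let $\psi\ge0$ be a fixed smooth function of $\varrho/b$, equal to $1$ for $\varrho\le b$ and to $0$ for $\varrho\ge2b$. As $0\le\psi\Phi\in C_0^\infty(U)$, we have $\int v\,\Delta(\psi\Phi)\ge0$. The function $[\Delta,\psi]\Phi$ is $\cO(1/b)$ and is supported in $\{b\le\varrho\le2b,\ \sigma\ge c\}$. By (4.1) at scale $b$, the integral of $|v|$ over this set is $\cO(b)$. Therefore $\int v\,\psi\Delta\Phi\ge-C$. With (4.2), this gives $\int|v|\,\psi\Delta\Phi\lesssim1$.

Finally, consider the point $\eta>0$ where $\eta-c^{-1}\eta^{1-\alpha}=\frac12$. For large $b$, the function $\psi\Delta\Phi$ is bounded below by a positive constant on a fixed disc about this point. So the integral of $|v|$ over this disc is $\cO(1)$, and (4.1) gives $[v]_1\lesssim1$.
\eproof

Note that $\Im\zeta\ge c_\alpha a/2$ in $U$. In what follows $x$ denotes an arbitrary real number with $\frac12\le|x|\le2$.

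\begin{lemma}
Let $h\le a\le\sqrt h$ and $B\gtrsim h^{-d}a^2$. Suppose that $u_h\lesssim B\theta^{-1/2}(a+\theta)^{-1/2}$, and that $[u_h(x+\cdot)]_t\lesssim B/t$ for $a\le t\le\frac1{16}$, uniformly in $x$. Then
\[
{\mathcal D}(1/h)-{\mathcal D}(1/(\sqrt2h))=\cO(B/a),\qquad\int_{1<|z|<2}|u_h|\lesssim B\log(1/a).
\]
\end{lemma}

{\it Proof.} Consider the sets
\[
\{|z-x|\le4a\}\quad(t=a),\qquad\Big\{t\le|z-x|\le2t,\ |\theta|\ge\tfrac12|z-x|\Big\}\quad\Big(t=2^ka\le\tfrac1{16},\ k\ge1\Big).
\]
On each of them, the mean of $|u_h|$ and the mass of $|\mu_h|$ are $\cO(B/t)$. This follows from (4.1) at scale $t$ and the symmetry of $u_h$. For the first set we also use that the number of poles nearby is $\cO(h^{-d}a)=\cO(B/a)$. On any fixed compact subset of $Z\setminus\R$, both quantities are $\cO(B)$. To cover $\{1<|z|<2\}$ we need one such compact set and $\cO(1/t)$ sets of each scale $t$. This gives the second assertion.

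Put $\ell(z)=(a^2+\theta^2)^{1/2}/10$. Let $W$ be the set of the points $z$ within distance $\ell(z)$ of one of the circles $|z|=\frac12$, $|z|=1$. Choose $\varphi\in C_0^\infty(Z;[0,1])$ equal to the characteristic function of $\{\frac12<|z|\le1\}$ outside $W$, with $|\Delta\varphi|\lesssim\ell^{-2}$. The circles meet $\R$ orthogonally. So $W$ is covered by a fixed compact subset of $Z\setminus\R$ and by the above sets with $x=\pm\frac12,\pm1$. Hence
\[
\big|\mu_h\{\tfrac12<|z|\le1\}\big|\le|\mu_h|(W)+\frac1{2\pi}\int_W|u_h||\Delta\varphi|\lesssim\sum_{k\ge0}\frac B{2^ka}\lesssim\frac Ba.
\]
We conclude by (3.12).
\eproof

\begin{prop}
Assume (H). Suppose that, for some fixed disc $D\Subset Z\cap\{\theta>0\}$ and all small $h$,
\[
\int_D|u_h|\lesssim\n h.\tag{4.3}
\]
Then ${\mathcal D}(r)=\cO(r^{d-1})$, the asymptotics $(1.7)$ holds, and
\[
\int_{1<|z|<2}|u_h|\lesssim\n h\log(1/h).\tag{4.4}
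\]
\end{prop}

{\it Proof.} Let $\alpha=\frac19$ and $C_*=2/c_\alpha$, and let $B$ be a large multiple of $\n h$. By (3.9), (4.1) and (4.3), we have $[\widetilde u_h(x+\cdot)]_{1/16}\lesssim\n h$. The second bound in (3.9) allows us to apply Lemma 4.1 to $\widetilde u_h(x+\cdot)$, with $a=C_*\sqrt h$ and $b=\frac1{16}$. Since $|u_h-\widetilde u_h|\le\|X_0\|_1\lesssim\n h/\theta$, we obtain
\[
[u_h(x+\cdot)]_t\lesssim\n h/t\tag{4.5}
\]
for $C_*\sqrt h\le t\le\frac1{16}$. In view of (3.8), we may now apply Lemma 4.1 to $u_h(x+\cdot)$, with $a=C_*h$ and $b=C_*\sqrt h$. This extends (4.5) down to $t=C_*h$.

By (3.7)--(3.9) and (4.5), Lemma 4.2 applies with $a=C_*h$. It gives (4.4) and ${\mathcal D}(r)-{\mathcal D}(r/\sqrt2)=\cO(r^{d-1})$. Summing over the radii $2^{-k/2}r$, we get ${\mathcal D}(r)=\cO(r^{d-1})$. Now (1.7) follows from (3.10) and (3.11).
\eproof

{\it Proof of Theorem $1.1$.} On $D=\{|z-i|<\frac12\}$, Lemmas 3.1 and 3.2(a) give $\|\cE\chi\|\lesssim h$ and $\|L^{-1}\|\lesssim h^{-2/3}$. Hence $\|X_0\|\lesssim h^{1/3}$ there. So $g_h\ne0$ on $D$, and $|u_h|\lesssim\|X_0\|_1\lesssim\n h$ by (3.9). The theorem follows from Lemma 3.4 and Proposition 4.3.
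\eproof

{\it Proof of Theorem $1.2$.} The family $T$ is meromorphic and Fredholm in $\lambda\in\C$, and by hypothesis it is invertible at one point. Since $\Sigma$ and $L$ are invertible off the real axis, $g_h\not\equiv0$ for all small $h$. So Lemma 3.4 applies. To get a quantitative lower bound, we glue the determinants of different scales and apply Lemma 4.1 at $\lambda=\infty$. Let $h_k=2^{-k/2}$, and let $\varphi_k(\lambda)=\varphi(2^{-k}|\lambda|)$, with $\varphi\in C_0^\infty(\frac12,2)$ and $\varphi\ge0$, be a dyadic partition of unity. Below, $|\lambda|$ is large.

Let $d\ge4$ and $m=(d-2)/2\ge1$. When $h^2|\lambda|\sim1$ we have $\n h\sim|\lambda|^m$ and $\n h^{4/3}\sim|\lambda|^{m-1/6}$. Put
\[
v(\lambda)=\sum_k\varphi_k(\lambda)\widetilde u_{h_k}(h_k^2\lambda)+C_1|\lambda|^{m-1/6}.
\]
By (3.5) and the interior estimates for harmonic functions, the Laplacian of the sum is at least $-C|\lambda|^{m-5/2}$ in $\{\Im\lambda>0\}$. So $v$ is subharmonic there if $C_1$ is large.

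The map $\zeta=i(-i\lambda)^{-m}$ takes the sector $|\arg(-i\lambda)|<\frac\pi{2m}$ onto the upper half-plane, and $\sigma(\zeta)\le\Im\lambda/|\lambda|$. Hence (3.9) gives
\[
v\lesssim|\zeta|^{-1+\frac1{6m}}\sigma^{-2}\quad\mbox{when}\quad\sigma\ge C|\zeta|^{\frac1{4m}}.
\]
Take $\alpha=\frac1{18m}$. If $b$ is small and fixed, this restriction on $\sigma$ holds in the set $U$ of Lemma 4.1, for every $a$. Moreover $[v]_b<\infty$, because $v\not\equiv-\infty$. So the lemma applies with $B$ independent of $a$, and gives $[v]_t\lesssim1/t$ for all $t\le b$. Returning to $\lambda$, we find that the mean of $|v|$ over $\{|h^2\lambda-i|<c\}$ is $\cO(h^{-2m})=\cO(\n h)$, for some $c>0$. On this disc $v(\lambda)-u_h(h^2\lambda)=\cO(\n h)$ by (3.5) and (3.9). Thus (4.3) holds, and Proposition 4.3 gives (1.7).

Now let $d=2,3$, $0<\varepsilon\ll1$ and $m=(d-1+\varepsilon)/2>\frac12$. Let ${\mathcal P}(\lambda)$ be the canonical product over the points counted by $N_L$. By (3.11) it is entire, of order at most $(d-1)/2$. This time put
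\[
v(\lambda)=\sum_k\varphi_k(\lambda)u_{h_k}(h_k^2\lambda)+\log|{\mathcal P}(\lambda)|+C_1|\lambda|^{(d-1)/2}.
\]
By (3.5) and Lemma 3.4, $v$ is subharmonic off the positive half-axis. By (3.6) and the sub-mean value property, $v\lesssim|\lambda|^{m-\varepsilon/4}$ in the sector $|\arg(-\lambda)|\le\frac\pi{2m}<\pi$. We apply Lemma 4.1 as before, with $\zeta=i(-\lambda)^{-m}$ and $\alpha=\frac\varepsilon{12m}$. It shows that the mean of $|v|$ over $\{|h^2\lambda+1|<c\}$ is $\cO(h^{-2m})$. The same is true for $\log|{\mathcal P}|$, by Jensen's formula. Hence
\[
\int_{|z+1|<c}|u_h|\lesssim B:=\n h^{-\varepsilon}.
\]
By (3.6) we have $u_h\lesssim B$ for $\theta\ge h$. So (4.1) gives $[u_h(x+\cdot)]_{1/16}\lesssim B$. Lemma 4.1, with $\alpha=\frac19$, $a=\sqrt h$ and $b=\frac1{16}$, then gives $[u_h(x+\cdot)]_t\lesssim B/t$ for $\sqrt h\le t\le\frac1{16}$. By (3.6) again, Lemma 4.2 applies with $a=\sqrt h$, and
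\[
{\mathcal D}(r)-{\mathcal D}(r/\sqrt2)=\cO_\varepsilon(r^{d-1/2+\varepsilon}).
\]
We conclude by summation, using (3.10) and (3.11).
\eproof

{\it Proof of Theorem $1.3$.} The conclusions of Proposition 4.3 hold. For $\varphi\in C_0^\infty(1,2)$, (3.12) and (4.4) give
\[
\int\varphi(h^2r^2)\,d{\mathcal D}(r)=\frac1{2\pi}\int u_h\,\Delta\big(\varphi(|z|)\big)=o(h^{1-d}).
\]
So every weak limit of the functions $s\mapsto h^{d-1}{\mathcal D}(s/h)$ is constant on $(1,\sqrt2)$, and by rescaling on $(0,\infty)$. Such a limit is also $\cO(s^{d-1})$ as $s\to0$, so it vanishes. Thus
\[
\int_1^r{\mathcal D}(t)\,dt=o(r^d).\tag{4.6}
\]

Next, the Dirichlet heat expansion (see \cite{BG}) says that $\tr e^{-sG_D}$ agrees, up to $o(s^{-(d-1)/2})$, with the integral of $e^{-st^2}$ against $d\big((\tau_1+\tau_2)t^d-\frac14(V_1+V_2)t^{d-1}\big)$. By (3.10), the function $N_D(t)-(\tau_1+\tau_2)t^d+Ct^{d-1}$ is non-negative for large $C$. Karamata's theorem applied to it gives
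\[
\int_1^r\big(N_D(t)-(\tau_1+\tau_2)t^d\big)\,dt=-\frac{V_1+V_2}{4d}\,r^d+o(r^d).\tag{4.7}
\]

Finally put $\Xi(\mu)=(N_\Sigma-N_D)(\sqrt\mu)\ge0$. For $\lambda<0$ let ${\bf\Sigma}(\lambda)=h^{-1}\Sigma(h^2\lambda)$, and let ${\bf K}(\lambda)f$ be the pair of solutions with boundary value $f$. Green's formula gives
\[
(G_\Sigma-\lambda)^{-1}-(G_D-\lambda)^{-1}={\bf K}{\bf\Sigma}^{-1}{\bf K}^*,\qquad\partial_\lambda{\bf\Sigma}=-{\bf K}^*{\bf K}.
\]
We differentiate $d-1$ times and take traces. At $\lambda=-h^{-2}$, Lemma 2.1(c) then yields
\begin{align*}
d!\int_0^\infty\frac{\Xi(\mu)\,d\mu}{(\mu-\lambda)^{d+1}}&=-\tr\partial_\lambda^{d-1}({\bf\Sigma}^{-1}\partial_\lambda{\bf\Sigma})\\
&=-h^{d+1}\Big(\int_{T^*\Gamma}\partial_z^d\log(\rho_1+\rho_2)\big|_{z=-1}\,d{\rm v}+\cO(h)\Big).
\end{align*}
By Cauchy's formula,
\[
-\partial_z^d\log(\rho_1+\rho_2)=\frac{d!}\pi\int_0^\infty\frac{|\arg(\rho_1+\rho_2)(\mu+i0)|}{(\mu-z)^{d+1}}\,d\mu.
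\]
By homogeneity, the integral of the numerator over $T^*\Gamma$ is $\pi\Theta\mu^{(d-1)/2}$. Therefore
\[
\int_0^\infty\frac{\Xi(\mu)\,d\mu}{(\mu-\lambda)^{d+1}}\sim\Theta\int_0^\infty\frac{\mu^{(d-1)/2}\,d\mu}{(\mu-\lambda)^{d+1}},\qquad\lambda\to-\infty.
\]
The Hardy--Littlewood Tauberian theorem for the measure $\Xi(\mu)d\mu$, followed by an integration by parts, gives
\[
\int_1^r(N_\Sigma-N_D)(t)\,dt=\frac\Theta d\,r^d+o(r^d).\tag{4.8}
\]
Since $N=N_D-(N_\Sigma-N_D)+N_L+{\mathcal D}$, formula (1.8) follows from (3.11) and (4.6)--(4.8). In the isotropic case $V_0=0$, so the coefficient in (1.8) is strictly negative.
\eproof

\end{document}
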